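\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}

\title[Conformal hyperbolic metrics with prescribed geodesic curvature]{Uniqueness and blow-up of conformal hyperbolic metrics with prescribed geodesic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact oriented surface with boundary and negative Euler characteristic. We prove that a smooth function $0\le h\le1$, not identically $1$ on any boundary component, is the geodesic curvature of exactly one hyperbolic metric in each conformal class. The proof rests on an isoperimetric inequality for convex hyperbolic surfaces. Neither bound on $h$ can be relaxed. For arbitrarily small sign-changing $h$, uniqueness can fail and a global minimizer of the energy can be degenerate, which answers a question of Caju, Cruz and Silva Santos. When $N$ nondegenerate maxima of $h$ exceed $1$ by a small amount $\lambda$, there are at least $2^N$ solutions. Finally, we describe the blow-up of all solutions as $\lambda\downarrow0$: each blow-up point carries the diverging area $(\sqrt2\,\pi+o(1))/\sqrt\lambda$.
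\end{abstract}

\maketitle

\section{Introduction}

The question of which functions are curvatures of conformal metrics, and of how many, goes back to M. Berger \cite{Be} and to J. Kazdan and F. Warner \cite{KW}. On a closed surface of negative Euler characteristic, a nonpositive function $f\not\equiv0$ is the Gaussian curvature of exactly one conformal metric. Uniqueness is lost when the maximum of $f$ rises slightly above zero. W. Ding and J. Liu \cite{DL} found a second solution, whose spherical bubbling was analyzed in \cite{BGS,St}. M. del Pino and C. Rom\'an \cite{dPR} constructed $2^N$ solutions when $f$ has $N$ nondegenerate maximum points.

Now let $(M,g)$ be a compact connected oriented surface with $\partial M\neq\emptyset$ and $\chi(M)<0$. By \cite{OPS} we may take $g$ hyperbolic with geodesic boundary. The metric $e^{2u}g$ has Gaussian curvature $f$ and geodesic curvature $h$ when $-\Delta_gu-1=fe^{2u}$ in $M$ and $\partial_\nu u=he^u$ on $\partial M$, where $\nu$ is the outward normal.

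For $f<0$ and $h<\sqrt{|f|}$, R. L\'opez-Soriano, A. Malchiodi and D. Ruiz \cite[Theorem 1.1]{LMR} proved that the associated energy is coercive and attains its minimum. They obtained uniqueness for $h\le0$, where the energy is convex. See \cite{LRR} for recent work on the disk. R. Caju, T. Cruz and A. Silva Santos \cite{CCS} studied large solutions when $f$ and $h$ attain the maximum value zero at the same points. They also showed that local minimizers are nondegenerate if $h\le0$, and asked whether this remains true for general $h$.

Our aim is to determine where uniqueness ends, and where large solutions begin, once $h$ is allowed to be positive. We do so for hyperbolic metrics, $f\equiv-1$, so that the problem is one of uniformization:
\begin{equation}\label{P}
\begin{cases}
-\Delta_gu-1=-e^{2u}&\text{in }M,\\
\partial_\nu u=he^u&\text{on }\partial M.
\end{cases}
\end{equation}
Its solutions are the critical points in $H^1(M)$ of
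$$I_h(u)=\frac12\int_M\left(|\nabla u|^2-2u+e^{2u}\right)dv_g-\int_{\partial M}he^ud\sigma_g .$$
If $u$ is a solution and $\bar g=e^{2u}g$, then
$$d^2I_h(u)(m,m)=\int_M\left(|\nabla m|_{\bar g}^2+2m^2\right)dv_{\bar g}-\int_{\partial M}hm^2d\sigma_{\bar g}.$$
The functional is not convex when $h$ is positive somewhere. Nevertheless, the following holds.

\begin{theorem}\label{T1}
Let $h\in C^\infty(\partial M)$ satisfy $0\le h\le1$. Problem \eqref{P} has a solution if and only if there is no component of $\partial M$ on which $h\equiv1$. In that case:
\begin{enumerate}[(a)]
\item the solution $u_h$ is unique, it is the global minimizer of $I_h$, and $d^2I_h(u_h)(m,m)\ge c_0\|m\|_{H^1}^2$ for some $c_0>0$ and all $m\in H^1(M)$;
\item if a smooth metric $e^{2w}g$ has Gaussian curvature $\le-1$ and geodesic curvature $\le h$, then $w\le u_h$. If both curvature inequalities are reversed, then $w\ge u_h$.
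\end{enumerate}
\end{theorem}

Item (b) is an Ahlfors--Schwarz lemma for convex boundaries. The closest earlier result is due to M. Rupflin \cite{Ru}, who proved existence, uniqueness and nondegeneracy when $h$ equals a constant in $[0,1)$ on each boundary component. She deduces uniqueness from an $L^1$ trace inequality, and we borrow that deduction. Her trace inequality is proved in explicit collars bounded by curves of constant curvature, which are not available for variable $h$. We replace it by the following global inequality.

\begin{theorem}\label{T2}
Let $\Sigma$ be a compact connected oriented hyperbolic surface with $\chi(\Sigma)<0$, whose boundary has geodesic curvature $0\le h\le1$. Then every nonnegative $\varphi\in C^1(\Sigma)$ satisfies
\begin{equation}\label{iso}
\int_{\partial\Sigma}h\varphi\,d\sigma\le\int_\Sigma\left(\varphi+|\nabla\varphi|\right)dv+2\pi\chi(\Sigma)\min\varphi .
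\end{equation}
\end{theorem}

For constant $\varphi$ equality holds, by the Gauss--Bonnet formula. In view of Theorem \ref{T1} and the case $h\le0$, one might expect uniqueness whenever $h<1$. This is false, and the question of \cite{CCS} has a negative answer.

\begin{theorem}\label{T3}
For every $\ep>0$ there are a conformal structure on $M$ and functions $h_0,h_1\in C^\infty(\partial M)$, with $|h_0|,|h_1|\le\ep$, such that \eqref{P} has more than one solution for $h=h_0$, and $I_{h_1}$ has a degenerate global minimizer.
\end{theorem}

We turn to the upper bound on $h$. Assume that
\begin{equation}\label{H}
0\le h\le1,\qquad\{h=1\}=\{p_1,\dots,p_N\}\neq\emptyset,\qquad h''(p_i)<0,
\end{equation}
where derivatives are taken with respect to the arclength of $g$, and set $h_\lambda=h+\lambda$.

\begin{theorem}\label{T4}
Assume \eqref{H}. For all small $\lambda>0$, the function $h_\lambda$ is the geodesic curvature of at least $2^N$ hyperbolic metrics conformal to $g$. More precisely, for each $A\subset\{1,\dots,N\}$ there are solutions $u^{\lambda,A}$ whose blow-up set as $\lambda\downarrow0$ is $\{p_i:i\in A\}$.
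\end{theorem}

Together these results identify the ranges of uniqueness. Let $J$ be an interval with $\inf J<1$ and nonempty interior. Then \eqref{P} has at most one solution, for all conformal structures and all $h$ with values in $J$, if and only if $J\subset(-\infty,0]$ or $J\subset[0,1]$.

Our last result describes all solutions near the threshold, with no assumption on energy, area or Morse index. We use the conformal coordinates $z=s+it$, $t\ge0$, in which $g=|dz|^2/\cos^2t$ near $\partial M$.

\begin{theorem}\label{T5}
Assume \eqref{H}, let $\lambda_n\downarrow0$, and let $u_n$ solve \eqref{P} with $h_{\lambda_n}$ in place of $h$. Up to a subsequence, there is $A\subset\{1,\dots,N\}$ such that:
\begin{enumerate}[(a)]
\item $u_n\to u_\infty$ smoothly on compact subsets of $M_\infty=M\setminus\{p_i:i\in A\}$, and $e^{2u_\infty}g$ is a complete hyperbolic metric on $M_\infty$ with geodesic curvature $h$;
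\item both $\sqrt{\lambda_n}\,e^{2u_n}dv_g$ and $\sqrt{\lambda_n}\,e^{u_n}d\sigma_g$ converge weakly to $\sqrt2\,\pi\sum_{i\in A}\delta_{p_i}$;
\item if $i\in A$ and $q_n$ maximizes $u_n$ on a small fixed boundary arc around $p_i$, then
$$r_n:=e^{-u_n(q_n)}=\frac{(1+o(1))\,\lambda_n}{\sqrt{2|h''(p_i)|\log(1/\lambda_n)}},$$
and $u_n(q_n+r_nz)+\log r_n\to-\log(1+t)$ locally uniformly in $\{t\ge0\}$.
\end{enumerate}
\end{theorem}

The profile in (c) is a horodisk. Blow-up with infinite area, and this profile, were identified in \cite{LMR}, where the examples concentrate along a whole boundary component. Here the area concentrates at isolated points, at a universal rate: $\sqrt2\,\pi/\sqrt\lambda$ is, to leading order, the area of the hyperbolic disk whose boundary has curvature $1+\lambda$. We do not prove that the number $2^N$ is exact.

The paper is organized in three further sections. Section \ref{S2} contains the isoperimetric inequality, the uniqueness statements and Theorem \ref{T3}. In Section \ref{S3} we derive a priori estimates and prove the existence statements. Section \ref{S4} is devoted to Theorem \ref{T5}.

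\section{Stability results}\label{S2}

\subsection{Convex hyperbolic surfaces}
Let $\Sigma$ be $M$ endowed with a hyperbolic metric whose boundary has geodesic curvature $h\ge0$. We recall some standard facts \cite{CEG}. The universal cover of $\Sigma$ is a closed convex subset $\Omega$ of the hyperbolic plane. The components of $\partial\Omega$ are properly embedded lines, which we orient with $\Omega$ on the left. Every noncontractible loop is homotopic to a closed geodesic. Hence the nontrivial deck transformations are hyperbolic, and $\Omega$ has at least two ideal points.

By a \emph{model} we mean an oriented isometry of the hyperbolic plane with the half-plane $\{x+iy:y>0\}$. The form $\omega=dx/y$ has norm one, and $d\omega$ is the area form. If a curve has hyperbolic arclength $\sigma$, geodesic curvature $\kappa$ and Euclidean tangent angle $\vt$, then
\begin{equation}\label{ode}
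x_\sigma=y\cos\vt,\qquad y_\sigma=y\sin\vt,\qquad\vt_\sigma=\kappa-\cos\vt .
\end{equation}
Thus $\int\kappa\,d\sigma=[\vt]+\int\omega$, where $[\vt]$ is the increment of $\vt$.

A model is \emph{adapted} if $\infty$ is an ideal point of $\Omega$. Then $\Omega$ contains the vertical ray above each of its points, so $|\vt|\le\pi/2$ on $\partial\Omega$. Item (c) below is a variant of Schur's bow lemma.

\begin{lemma}\label{arcs}
Let $\gamma\subset\partial\Omega$ be an arc of length $L$ whose endpoints are at distance $\ell$.
\begin{enumerate}[(a)]
\item If $h\ge c>1$ on $\gamma$, then $L\le2\pi/\sqrt{c^2-1}$. Also, there is no component of $\partial\Omega$ on which $h\ge1$.
\item If $h\le H_0$ on $\gamma$ and $L\le L_0$, then $L\le C(H_0,L_0)\,\ell$.
\item Suppose that $\ell\le\ell_0$ and $h\le1+\lambda$ on $\gamma$, with $\lambda\ge0$, and put $\alpha=\sqrt{2\lambda+\lambda^2}$. Then either $L\le C_0(\ell_0)$, or $\lambda>0$ and $L\ge\pi/\alpha$. Along a sequence of such arcs with $\lambda\to0$ and $L\to\infty$, we have $\liminf\alpha L\ge2\pi$.
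\end{enumerate}
\end{lemma}

\begin{proof}
We use an adapted model in which $\gamma$ starts at $i$.

(a) By \eqref{ode}, $L\le\int_{-\pi/2}^{\pi/2}(c-\cos\vt)^{-1}d\vt\le2\pi/\sqrt{c^2-1}$. Suppose that $h\ge1$ on a whole component. Since there are two ideal points, we can choose the model so that $\vt\ne0$ at some point of it. Then $\vt_\sigma\ge1-\cos\vt$ forces $|\vt|>\pi/2$ in one of the two directions, which is impossible.

(b) We have $y\ge e^{-L_0}$ on $\gamma$, so $\int\cos\vt\,d\sigma=\int dx/y\le C\ell$. Also $|\int\sin\vt\,d\sigma|\le\ell$. If $\vt$ has no zero, adding these gives the claim. Otherwise $\cos\vt\ge1/2$ on a subarc of length $\min\{L,(H_0+1)^{-1}\}$, and the claim follows from the first bound.

(c) Let $y_0=\min_\gamma y$. The arc and its chord bound a compact convex set, and the vertical ray above a point of this set leaves it through the chord. So the set lies in a ball whose radius depends only on $\ell_0$ and $y_0$. The monotonicity of the perimeter of convex sets gives
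\begin{equation}\label{depth}
L\le C(\ell_0,y_0).
\end{equation}
Suppose that $y_0\le e^{-\ell_0}/2$. The minimum is then attained at an interior point $\sigma=0$, where $\vt=0$, and $y\ge e^{-\ell_0}$ at both ends. If $\lambda=0$, then \eqref{ode} gives $\vt\le0$ for $\sigma>0$, so $y$ cannot increase, a contradiction.

If $\lambda>0$, put $c=1+\lambda$. For $\sigma>0$ we have $\vt\le\bar\vt$, where $\bar\vt_\sigma=c-\cos\bar\vt$ and $\bar\vt(0)=0$. Explicitly, $c-\cos\bar\vt=\alpha^2/(c+\cos\alpha\sigma)$. Thus, as long as $\alpha\sigma\le\pi-\arctan\alpha$, we have $\bar\vt\le\pi/2$ and
$$\frac y{y_0}\le\exp\int_0^\sigma\sin\bar\vt=\frac{c+1}{c+\cos\alpha\sigma}\le\frac1{\cos^2(\alpha\sigma/2)}.$$
The same argument applies for $\sigma<0$, so
$$\alpha L\ge2\min\left\{\pi-\arctan\alpha,\ 2\arccos\sqrt{y_0e^{\ell_0}}\right\}\ge\pi.$$
Finally, $L\to\infty$ implies $y_0\to0$ by \eqref{depth}, which gives the last assertion.
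\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $E\subset\Sigma$ be a compact region whose relative boundary $\partial'E$ is a finite disjoint union of smooth simple curves. Each of them is either closed and interior, or an arc meeting $\partial\Sigma$ transversally at its two ends. Denoting area by $|\cdot|$ and length by $L(\cdot)$, we will show that
\begin{equation}\label{set}
\mathcal F(E):=\int_{E\cap\partial\Sigma}h\,d\sigma-|E|-L(\partial'E)\le0.
\end{equation}
This suffices. Indeed, for smooth $\varphi$, Sard's theorem allows us to apply \eqref{set} to $\{\varphi\ge\tau\}$ for almost every $\tau$. For $\tau<\min\varphi$ this set is $\Sigma$, and $\mathcal F(\Sigma)=2\pi\chi(\Sigma)$. Integration in $\tau$ and the coarea formula give \eqref{iso}. The $C^1$ case follows by approximation.

We may assume that $E$ is connected, and we orient $\partial E$ with $E$ on the left. Call a component $\beta$ of $\partial'E$ \emph{trivial} if it bounds a disk $D$, alone or together with an arc $\gamma\subset\partial\Sigma$.

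\medskip
\noindent{\bf Claim 1:} If $\beta$ is trivial, then $\left|\int_\gamma h\,d\sigma-|D|\right|\le L(\beta)$.
\medskip

Lift $D$ to $\Omega$, and orient $\beta$ as part of $\partial D$. By Stokes' theorem and \eqref{ode}, in every model
$$\int_\gamma h\,d\sigma-|D|=[\vt]_\gamma-\int_\beta\omega,\qquad\Big|\int_\beta\omega\Big|\le L(\beta).$$
This settles the case $\gamma=\emptyset$. Otherwise, choose first a model in which $\gamma$ starts with $\vt=0$. Since $h\le1$, the constant $0$ is a supersolution of $\vt_\sigma=h-\cos\vt$, so $[\vt]_\gamma\le0$. Next choose a model in which $\gamma$ starts with $\vt=\pi/2$. Since $h\ge0$, this constant is a subsolution, so $[\vt]_\gamma\ge0$. The two choices give the two inequalities of the claim.

\medskip
If $\beta$ is trivial and $E$ lies outside $D$, Claim 1 gives $\mathcal F(E\cup D)\ge\mathcal F(E)$. If $E\subset D$, every other component of $\partial'E$ cuts off a disk inside $D$ and outside $E$. Filling these disks and using Claim 1 again, we get $\mathcal F(E)\le\mathcal F(D)\le0$. We may therefore assume that no component is trivial.

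\medskip
\noindent{\bf Claim 2:} If $\beta$ is closed, then $|\int_\beta\kappa\,d\sigma|\le L(\beta)$.
\medskip

Choose a model in which the holonomy of $\beta$ is a dilation. Both $\omega$ and $\vt$ descend to the quotient of the half-plane by this dilation. In that annulus $\beta$ is simple and noncontractible, hence isotopic to the core geodesic, along which $\vt$ is constant. So $[\vt]_\beta=0$ and $\int_\beta\kappa\,d\sigma=\int_\beta\omega$.

\medskip
\noindent{\bf Claim 3:} If $\beta$ is an arc, and $\theta_1,\theta_2$ are the interior angles of $E$ at its ends, then
$$\theta_1+\theta_2-\int_\beta\kappa\,d\sigma\le\pi+L(\beta).$$

Lift $\beta$ to $\Omega$. Being nontrivial, it joins two different components of $\partial\Omega$. By convexity its chord $\beta^*$ lies in $\Omega$, and it is transversal to $\partial\Omega$, since otherwise it would be contained in $\partial\Omega$. Let $\theta_1^*,\theta_2^*$ be the angles on the left of $\beta^*$.

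As $\Omega$ is simply connected, $\beta$ and $\beta^*$ are isotopic through simple transversal arcs with the same ends. The number $\theta_1+\theta_2-[\vt]$ varies continuously along the isotopy, and modulo $2\pi$ it is determined by the tangents to $\partial\Omega$ at the ends. So it is constant. Since $[\vt]_{\beta^*}=-\int_{\beta^*}\omega$, in every model
\begin{equation}\label{chord}
\theta_1+\theta_2-\int_\beta\kappa\,d\sigma=\theta_1^*+\theta_2^*+\int_{\beta^*}\omega-\int_\beta\omega .
\end{equation}

The part of $\Omega$ on the right of $\beta^*$ is convex and unbounded. Choose a model in which $\infty$ is one of its ideal points. The triangle $\mathcal T$ with side $\beta^*$ and vertex $\infty$ lies in this part, so its two nonzero angles satisfy $\phi_j\le\pi-\theta_j^*$. As $\omega$ vanishes on the vertical sides,
$$-\int_{\beta^*}\omega=|\mathcal T|=\pi-\phi_1-\phi_2\ge\theta_1^*+\theta_2^*-\pi.$$
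Inserting this in \eqref{chord} proves the claim.

\medskip
Let $j$ be the number of arcs in $\partial'E$. The Gauss--Bonnet formula reads
$$\int_{E\cap\partial\Sigma}h\,d\sigma-|E|=2\pi\chi(E)-2\pi j+\sum_{\text{arcs}}(\theta_1+\theta_2)-\int_{\partial'E}\kappa\,d\sigma .$$
By Claims 2 and 3, $\mathcal F(E)\le2\pi\chi(E)-\pi j$. This proves \eqref{set} unless $E$ is a disk. If $E$ is a disk, then $j\ge2$, because $E\ne\Sigma$ and no component is trivial. So \eqref{set} holds in this case too. \qed

\subsection{Uniqueness and nondegeneracy}

\begin{proposition}\label{uniq}
If $0\le h\le1$ and $u$ solves \eqref{P}, then items (a) and (b) of Theorem \ref{T1} hold with $u_h=u$.
\end{proposition}

\begin{proof}
All gradients and integrals refer to $\bar g=e^{2u}g$, to which Theorem \ref{T2} applies.

Suppose that $e^{2w}\bar g$ has Gaussian curvature $\le-1$ and geodesic curvature $\le h$. Then $-\Delta w\le1-e^{2w}$ and $\partial_\nu w\le h(e^w-1)$. Test with $\phi=(e^w-1)^+$ and apply \eqref{iso} to $\phi^2$:
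$$\int_{\{\phi>0\}}\left(e^w|\nabla w|^2+(e^w+1)\phi^2\right)\le\int_{\partial M}h\phi^2\le\int_M\left(\phi^2+2e^w\phi|\nabla w|\right)+2\pi\chi(M)\min\phi^2.$$
This rearranges to
$$\int_{\{\phi>0\}}e^w\left(|\nabla w|-\phi\right)^2\le2\pi\chi(M)\min\phi^2 .$$
Hence $\min\phi=0$ and $|\nabla\phi|\le C\phi$, so $\phi\equiv0$ by Gr\"onwall's lemma. When the curvature inequalities are reversed, the same computation applies to $\phi=(1-e^w)^+$. This proves (b), and with it uniqueness.

For smooth $w$, applying \eqref{iso} to $e^w-1-w$ gives
\begin{align*}
I_h(u+w)-I_h(u)&=\frac12\int_M\left(|\nabla w|^2+e^{2w}-1-2w\right)-\int_{\partial M}h(e^w-1-w)\\
&\ge\frac12\int_M\left(|\nabla w|-|e^w-1|\right)^2.
\end{align*}
By density, $u$ is a global minimizer.

Finally, let $m>0$ be the first eigenfunction of $d^2I_h(u)$ with respect to $L^2(M)$. Applying \eqref{iso} to $m^2$, we get
$$d^2I_h(u)(m,m)\ge\int_M(|\nabla m|-m)^2-2\pi\chi(M)\min m^2>0.$$
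So the first eigenvalue is positive. Since the trace map into $L^2(\partial M)$ is compact, the form is coercive on $H^1(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We may assume that $\delta:=\ep/2\le1/4$. We first construct an unstable solution.

In Fermi coordinates the hyperbolic metric is $dr^2+\cosh^2r\,dx^2$. For a smooth function $W>0$ and small $a>0$, consider the strip
$$S_W=\{|x|\le2,\ |\tanh r|\le aW(x)\}.$$
Its two long sides have geodesic curvature $a(W-W'')+O(a^2)$, and they are geodesics if $W=\cosh$.

For every small $a$, there is a hyperbolic metric on $M$ with geodesic boundary which contains $S_{\cosh}$, with the long sides on $\partial M$. To see this, glue right-angled hexagons so that one arc orthogonal to $\partial M$ has length $2\operatorname{artanh}a$, and apply the collar lemma in the double \cite{Bu}.

Replace $S_{\cosh}$ by $S_W$, where $W=\cosh x$ for $|x|\ge3/2$ and $W=2+\cos nx$ for $|x|\le1$. This gives a hyperbolic metric $\bar g=e^{2\bar u}g$ on $M$ with geodesic curvature $h_0=O(a)$, where $g$ is now the normalized metric in the conformal class of $\bar g$. Fix a nonzero $\zeta\in C_c^\infty(-1,1)$ and put $m=W(x)\zeta(x)$. An integration by parts gives
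\begin{align*}
d^2I_{h_0}(\bar u)(m,m)&=2a\int\left(Wm'^2+Wm^2+W''m^2\right)dx+O(a^2)\\
&=2a\int\left(W^3(\zeta'^2+\zeta^2)-WW'^2\zeta^2\right)dx+O(a^2).
\end{align*}
Fix $n$ so large that the last integral is negative, and then $a$ small. We obtain $|h_0|\le\delta$, and $\bar u$ is not a minimizer. A minimizer exists by \cite{LMR}, so \eqref{P} has at least two solutions for $h=h_0$.

Now consider $h_{\tau,\lambda}=\tau h_0+\lambda$ for $\tau\in[0,1]$ and $|\lambda|\le\delta$. The corresponding functionals are bounded below by the coercive functional $I_{1/2}$. By the Moser--Trudinger inequality and elliptic regularity, their global minimizers form a compact subset of $C^2(M)$. Let $\mathcal J$ be the set of $\tau$ such that the global minimizer is not unique for some $\lambda$.

\medskip
\noindent{\bf Claim:} If $\tau\notin\mathcal J$, then \eqref{P} with $h=h_{\tau,\lambda}$ has only one solution, for each $|\lambda|\le\delta$.
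\medskip

The minimizer $w_\lambda$ is unique, hence continuous in $\lambda$. Let $u$ be any solution with parameter $\lambda_*$. Since $0\le h_{\tau,\delta}<1$, Proposition \ref{uniq} gives $u\le w_\delta$. Since $h_{\tau,-\delta}\le0$, the maximum principle gives $u\ge w_{-\delta}$.

If $\lambda>\lambda_*$ and $u\le w_\lambda$, then $u<w_\lambda$ on $M$. Indeed, at a contact point on $\partial M$ we would have $\partial_\nu(w_\lambda-u)=(\lambda-\lambda_*)e^u>0$, and an interior contact would force $u\equiv w_\lambda$. Letting $\lambda$ decrease from $\delta$ to $\lambda_*$, we find $u\le w_{\lambda_*}$. In the same way $u\ge w_{\lambda_*}$, which proves the claim.

\medskip
The claim shows that $1\in\mathcal J$. On the other hand $0\notin\mathcal J$, by convexity for $\lambda\le0$ and by Proposition \ref{uniq} for $\lambda\ge0$.

Suppose that all the global minimizers above are nondegenerate. Then $\mathcal J$ is closed, because by the implicit function theorem two distinct minimizers cannot merge in the limit. It is also open, because two nondegenerate minimizers persist as distinct solutions for nearby $\tau$, and the claim applies. This contradicts the connectedness of $[0,1]$. Hence some $h_1=h_{\tau,\lambda}$ has a degenerate global minimizer. \qed

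\section{Existence of a minimizer and of further critical points}\label{S3}

\subsection{A priori estimates}
In this subsection $u$ solves \eqref{P} with some smooth $h\ge0$. The coordinates $z=s+it$ are defined for $0\le t\le2T$, with $T>0$ fixed, and we regard functions as periodic in $s$. The function $v=u-\log\cos t$ satisfies
$$\Delta v=e^{2v},\qquad-v_t=he^v\quad\text{on }\{t=0\}.$$
We write $D_\rho=\{|z|<\rho,\ t\ge0\}$.

Proposition \ref{uniq}, applied to the solution $0$ with geodesic boundary, gives $u\ge0$. The classical Ahlfors--Schwarz lemma gives $e^v\le2/t$ for $t\le T$, and it bounds $u$ on compact subsets of the interior. Thus $u$ is bounded in $L^1(M)$, and in every $C^k_{\rm loc}$ of the interior, independently of $h$. In particular, for each fixed smooth $\zeta$ with $\partial_\nu\zeta=0$,
\begin{equation}\label{area}
\int_M\zeta e^{2u}dv_g-\int_{\partial M}\zeta he^ud\sigma_g=\int_M(\zeta+u\Delta_g\zeta)\,dv_g=O(1).
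\end{equation}

\begin{lemma}\label{barrier}
Let $0<\delta\le1$ and $0<\rho\le T\sqrt\delta/4$. If $h\le1-\delta$ on $[s_0-\rho,s_0+\rho]$, then $e^v\le4/(\rho\sqrt\delta)$ on $s_0+D_{\rho/2}$.
\end{lemma}

\begin{proof}
Take $s_0=0$. Let $B$ be the disk of radius $R$ and center $ia$, where $a=(1-\delta/2)R$ and $R^2-a^2=\rho^2$. Its Poincar\'e metric is given by
$$e^{\bar v}=\frac{2R}{\rho^2-|z|^2+2at},$$
and $-\bar v_t=(1-\delta/2)e^{\bar v}$ on $t=0$.

Put $\bar v_\tau(z)=\bar v(z/\tau)-\log\tau$ on $\tau B\cap\{t\ge0\}$. For small $\tau$ we have $\bar v_\tau>v$. As $\tau$ increases to $1$, there is no first contact. An interior contact is excluded by the strong maximum principle, since $\bar v_\tau=+\infty$ on $\partial(\tau B)$. At a contact point with $t=0$ we would have $\partial_t(\bar v_\tau-v)<0$, which is impossible. Hence $v\le\bar v$, and the bound follows from $R\le2\rho/\sqrt{3\delta}$.
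\end{proof}

Suppose that $h\le1-\delta$ in fixed neighborhoods of the two ends of a fixed arc $\gamma\subset\partial M$. Join these ends by going up to $t=T$, following $\gamma$ at that height, and going down. By Lemma \ref{barrier} this path has bounded length for $e^{2u}g$. Therefore
\begin{equation}\label{ends}
\text{Lemma \ref{arcs}(c) applies to a lift of $\gamma$, with $\ell_0$ independent of $u$.}
\end{equation}

\begin{lemma}\label{bounded}
If $h\le H_0$ and $\int_\gamma e^ud\sigma_g\le L_0$ on an open arc $\gamma$, then near each point of $\gamma$ the function $u$ is bounded by a constant independent of $u$ and $h$.
\end{lemma}

\begin{proof}
Let the point be $z=0$. By \eqref{area}, a fixed half-disk around it has bounded area for $e^{2u}g$. By the Cauchy--Schwarz inequality, for small $\rho$ some half-circle of radius between $\rho$ and $\sqrt\rho$ has length at most $C|\log\rho|^{-1/2}$. By Lemma \ref{arcs}(b) we can thus fix $\rho$, independently of $u$, so that $\int_{-\rho}^\rho he^vds\le\pi/4$.

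We conclude with the argument of H. Brezis and F. Merle \cite{BM}. Put
$$P(z)=\frac1\pi\int_{-\rho}^\rho\log\frac{2\rho}{|z-s|}\,he^v\,ds .$$
Then $P\ge0$ in $D_\rho$, and the even reflection of $v-P$ is subharmonic. So $v\le P+C$ in $D_{\rho/2}$, by the $L^1$ bound on $v$. Jensen's inequality bounds $e^{P}$ in $L^2(-\rho,\rho)$, and hence $e^v$ in $L^2(-\rho/2,\rho/2)$. Repeating the argument with $\rho/2$ in place of $\rho$, the new potential $P$ is bounded, and so is $v$ in $D_{\rho/4}$.
\end{proof}

In the applications $h$ is bounded in every $C^k$, so local bounds on $u$ give local bounds on all its derivatives.

\subsection{Proof of Theorem \ref{T1}}
By Lemma \ref{arcs}(a), there is no solution if $h\equiv1$ on a component. Otherwise, let $u_n$ be a solution for $(1-1/n)h$, given by \cite[Theorem 1.1]{LMR}. Regard each boundary component as an arc that starts and ends at a point where $h<1$. By \eqref{ends} and Lemma \ref{arcs}(c) with $\lambda=0$, its length for $e^{2u_n}g$ is bounded. By Lemma \ref{bounded}, a subsequence of $u_n$ converges smoothly to a solution of \eqref{P}. Proposition \ref{uniq} gives the rest. \qed

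\subsection{Proof of Theorem \ref{T4}}
Center the coordinates at $p_i$. Fix a small $r>0$ such that the arcs $\{|s|\le2r\}$ are disjoint, and on each of them $h\ge1/2$ and $-sh'(s)$ is comparable to $s^2$. Put
$$\gamma_i=\{|s|\le r\},\qquad L_i(u)=\int_{\gamma_i}e^ud\sigma_g.$$
By \eqref{ends} there is $C_0$ such that, for all small $\lambda\ge0$, every solution with curvature $h_\lambda$ satisfies
\begin{equation}\label{gap}
L_i(u)\le C_0\qquad\text{or}\qquad L_i(u)\ge\frac{\pi}{\sqrt{2\lambda+\lambda^2}}>C_0+2,
\end{equation}
the second case being excluded when $\lambda=0$. This remains true for any nonnegative boundary curvature that equals $h_\lambda$ on $\{|s|\le2r\}$.

Fix a small $\lambda>0$ and an index $j$. Let $\psi\ge0$ be smooth, compactly supported in $\gamma_j\cap\{h_\lambda>1\}$, and equal to $1$ on some arc. Set $\tilde h=h_\lambda+\tau\psi$. Since $u\ge0$, Lemma \ref{arcs}(a) shows that there is no solution with curvature $\tilde h$ when $\tau=\tau_0$ is large.

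\medskip
\noindent{\bf Claim:} The solutions with curvature $\tilde h$, for $0\le\tau\le\tau_0$, are uniformly bounded.
\medskip

Let $U$ be a small closed neighborhood of the finite set $\{h_\lambda=1\}$, on which $h'\ne0$ and $\psi=0$. By Lemmas \ref{barrier} and \ref{arcs}(a), $\int_{\partial M\setminus U}e^ud\sigma_g$ is bounded.

On $U$ we use holomorphic vector fields, as in \cite{LMR}. The function $S=v_{zz}-v_z^2$ is holomorphic, it is bounded on $t=T$, and $\operatorname{Im}S=\frac12\tilde h'e^v$ on $t=0$. On each boundary component choose a real trigonometric polynomial $X$ with $Xh'>0$ on $U$. Cauchy's theorem gives
$$\int_{\{t=0\}}X\tilde h'e^vds=2\operatorname{Im}\int_{\{t=T\}}XS\,dz=O(1).$$
So $\int_Ue^ud\sigma_g$ is bounded too, and Lemma \ref{bounded} proves the claim.

\medskip
Solutions are the fixed points of the compact map $u\mapsto w$ of $C^0(M)$ defined by
$$-\Delta_gw+w=1+u-e^{2u},\qquad\partial_\nu w=\tilde he^u.$$
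For $A\subset\{1,\dots,N\}$, let $V_A$ be the open set where $L_i>C_0+1$ for $i\in A$ and $L_i<C_0+1$ for $i\notin A$. Let $d_A$ be the Leray--Schauder degree for $\tau=0$ in the intersection of $V_A$ with a large ball. It is well defined by \eqref{gap} and the claim.

Let $B\subset\{1,\dots,N\}$ be nonempty and take $j\in B$. The homotopy in $\tau$ has no solutions on the boundary of the set $\{L_i<C_0+1\text{ for }i\notin B\}$, and it has no solutions at all at $\tau_0$. Hence
$$\sum_{A\subset B}d_A=0\quad\text{for all }B\ne\emptyset,$$
and by induction $d_A=(-1)^{|A|}d_\emptyset$.

By Lemmas \ref{barrier} and \ref{bounded} and Theorem \ref{T1}, solutions in $V_\emptyset$ converge to $u_h\in V_\emptyset$ as $\lambda\downarrow0$. Since $u_h$ is nondegenerate, for small $\lambda$ there is exactly one such solution, and $d_\emptyset=\pm1$. So every $V_A$ contains a solution $u^{\lambda,A}$. By \eqref{gap} and Lemmas \ref{barrier} and \ref{bounded}, its blow-up set is $\{p_i:i\in A\}$. \qed

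\section{Blow-up analysis and proof of Theorem \ref{T5}}\label{S4}

Passing to a subsequence, we may assume that $u_n\in V_A$ for a fixed $A$. By Lemmas \ref{barrier} and \ref{bounded}, we may also assume that $u_n\to u_\infty$ smoothly on compact subsets of $M_\infty$. Fix $i\in A$, center the coordinates at $p_i$, drop the index $n$, and put
$$\ep=\sqrt\lambda,\qquad b=\tfrac12|h''(p_i)|,\qquad H=h_\lambda-1=\ep^2-bs^2+O(|s|^3).$$
Positive constants $c,C$, and those implicit in $\asymp$, are independent of $n$. From now on $L$ is the length of $\gamma_i$ for $e^{2u}g$. By Lemma \ref{arcs}(c),
\begin{equation}\label{lower}
\liminf\ep L\ge\sqrt2\,\pi .
\end{equation}

\subsection{Estimates for the developing map}
Let $F=x+iy$ be the developing map of $e^{2v}|dz|^2$ on $D_{2r}$, in an adapted model with $F(r)=i$. It is holomorphic, $|F'|=ye^v$, and $\vt=\arg F'$ on the diameter. Away from $z=0$, the functions $v$, $\log y$ and $\log F'$ are locally bounded with all their derivatives.

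By \eqref{ode}, the Euclidean curvature $k=(h_\lambda-\cos\vt)/y$ of the image of the diameter satisfies
\begin{equation}\label{k}
\vt_s=k|F'|,\qquad k_s=h'/y .
\end{equation}
Thus $k$ increases on $[-r,0]$ and decreases on $[0,r]$. In particular $k\ge-C$.

By \eqref{depth}, $y_0=\min_{[-r,r]}y$ tends to $0$, so it is attained at an interior point $s_0$. At any interior local minimum of $y$ we have $\vt=0$ and $H\ge0$. Since $\vt$ is strictly increasing on the interval $\{H\ge0\}$, the point $s_0$ is the only one.

\begin{lemma}\label{holder}
There is $\mu\in(0,1)$ such that $\log F'$ is bounded in $C^\mu(\overline{D_r})$. Moreover, there is $R_0$ such that $y\ge cs^2$ for $R_0\ep\le|s|\le r$.
\end{lemma}

\begin{proof}
If $k<0$, then $\cos\vt>h_\lambda\ge1/2$. So $k+\Lambda\cos\vt\ge0$ for a fixed large $\Lambda$. The harmonic function $\log|F'|-\Lambda y$ has outward normal derivative $|F'|(k+\Lambda\cos\vt)$ on the diameter. By Hopf's lemma its minimum over $\overline{D_r}$ is attained on $|z|=r$. Hence $|F'|\ge c$.

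For $R_0\ep\le|s|\le r$, Lemma \ref{barrier} with $\delta=cs^2$ and $\rho=c'|s|$ gives $e^v\le C/s^2$. Thus $y\ge cs^2$ there, and \eqref{k} gives $|k|\le C\log(1/|s|)$ in this range.

To bound $k(0)$, suppose that $s_0\ge0$, the other case being symmetric. Choose $c_1>0$ with $H\ge\ep^2/2$ on $[-c_1\ep,0]$. By Lemma \ref{arcs}(a),
$$\int_{-c_1\ep}^0\frac{ds}y\le C\int_{-c_1\ep}^0e^vds\le\frac C\ep .$$
So $y\ge c\ep^2$ at some point of this interval. As $y$ has no local minimum in $(-r,0)$, it follows that $y\ge c\ep^2$ on $[-r,-c_1\ep]$. Now \eqref{k} gives $k(0)\le k(-R_0\ep)+C\le C\log(1/\ep)$. Since $k(0)$ is the maximum of $k$, we obtain
\begin{equation}\label{klog}
|k(s)|\le C\log(1/|s|)\quad\text{on }[-r,r].
\end{equation}

Next, $|\vt|\le\pi/2-\delta_0$ on $[-r,r]$ for a fixed $\delta_0>0$. Indeed, once $\vt>\pi/2-\delta_0$ we have $\vt_\sigma\ge1/4$ up to $s=2r$. The arc $[r,2r]$ has length at least $r$, so $\vt$ would exceed $\pi/2$ if $\delta_0<r/4$. The lower bound is symmetric.

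The difference between $\log F'$ and $\frac1\pi\int_{-r}^r\frac{\vt(s)}{s-z}ds$ is real on the diameter, has bounded imaginary part, and is bounded at $ir/2$. By reflection it is bounded in $C^1(D_{3r/4})$. So, near $0$, $\log|F'|$ is a conjugate function of $\vt$ up to a regular term.

We use two classical theorems \cite{Zy}. By Zygmund's theorem, if $p\|\vt\|_\infty<\pi/2$, the conjugate $\tilde\vt$ satisfies a local bound $\int e^{p|\tilde\vt|}\le C$. Hence $|F'|$ is bounded in $L^p(-r,r)$ for some $p>1$. By \eqref{k} and \eqref{klog}, $\vt_s$ is bounded in $L^{p_1}$ for $1<p_1<p$, so $\vt$ is bounded in some $C^\mu$. By Privalov's theorem conjugation preserves $C^\mu$, and the lemma follows.
\end{proof}

\subsection{Ruling out slow blow-up}
Introduce on $[-r,r]$ the parameter
$$\xi=\int_0^s|F'|\cos(\vt/2)\,ds.$$
After dilating the model by a factor $\asymp1$, we may assume that $\xi_s(0)=1$. Then $\xi_s\asymp1$ and $\xi_s=1+O(|s|^\mu)$. From now on primes on $H$, $y$, $k$ and related functions denote $d/d\xi$. We have
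$$H=\ep^2-b\xi^2\left(1+O(|\xi|^\mu)\right),\qquad H'=-2b\xi\left(1+O(|\xi|^\mu)\right),\qquad d\sigma\asymp d\xi/y.$$
Equations \eqref{ode} and \eqref{k} become
\begin{equation}\label{sys}
y'=2\sin(\vt/2),\qquad y''=k,\qquad k'=H'/y,\qquad yk-\tfrac12y'^2=H.
\end{equation}
So $\Psi=\sqrt y$ solves the Ermakov equation $\Psi''=H/(2\Psi^3)$.

By Lemma \ref{holder}, for large $R$ the part $|\xi|\ge R\ep$ of $\gamma_i$ has length at most $C/(R\ep)$. Fix $R$ so large that this is less than $L/2$, and that $-H\asymp\xi^2$ for $|\xi|\ge R\ep/2$. The remaining part has length at least $c/\ep$, so $y_0\le C\ep^2$. The minimum point $\xi_0$ of $y$ satisfies $|\xi_0|<R\ep/2$.

\begin{lemma}\label{neck}
We have $k(\pm R\ep)=2\sqrt{b\log(1/\lambda)}+o(1)$, and the part $|\xi|\ge R\ep$ of $\gamma_i$ has length $o(1/\ep)$.
\end{lemma}

\begin{proof}
We treat $\xi>0$. The function $\Psi$ is concave for $\xi\ge R\ep/2$. Since $|y'|\le2$ and $y_0\to0$, we can fix a small $\rho>0$ such that $\Psi(\rho)$ is at most half the value of $\Psi$ at the right endpoint. By concavity, $\Psi'\ge c$ on $[R\ep,\rho]$ and $\Psi'(\rho)\le C$.

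On $[R\ep,\rho]$ put $q=\Psi/\Psi'=2y/y'$ and $G=\Psi'^4$. Then
\begin{equation}\label{qG}
q'=1-\frac H{2q^2G},\qquad G'=\frac{2H}{q^3}.
\end{equation}
Concavity and positivity of $\Psi$ give $q\ge\xi-R\ep/2\ge\xi/2$. In particular $y'(R\ep)=2q\Psi'^2\ge c\ep$. Since $y''\ge-C$,
$$y(R\ep)\le y_0+C\ep\left(y'(R\ep)+\ep\right),$$
and therefore $q(R\ep)\le C\ep$.

By \eqref{qG}, $1\le q'\le1+C/G\le C$. Hence $q\asymp\xi$, and then $G\asymp\log(1/\xi)$. Using \eqref{qG} once more,
$$q=\xi+O\left(\ep+\frac\xi{\log(1/\xi)}\right),\qquad G'=-\frac{2b}\xi\left(1+O\left(\frac\ep\xi+\frac1{\log(1/\xi)}\right)\right).$$
Integration gives $G(R\ep)=b\log(1/\lambda)+O(\log\log(1/\lambda))$.

Moreover $y=q^2\sqrt G\asymp\xi^2\sqrt{\log(1/\xi)}$, which gives the length estimate and shows that $H/y\to0$ at $R\ep$. Since $k=2\sqrt G+H/y$ by \eqref{sys}, the lemma follows.
\end{proof}

\begin{proposition}\label{quant}
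We have $\xi_0=o(\ep)$ and $\ep L\to\sqrt2\,\pi$.
\end{proposition}

\begin{proof}
On $[-R\ep,R\ep]$ we have $y''=k\ge k_*:=\min k(\pm R\ep)\to\infty$, so $y\ge\frac12k_*(\xi-\xi_0)^2$. Together with Lemma \ref{neck}, this shows that for each small $\eta>0$ the complement of
$$J_\eta=\{|\xi-\xi_0|\le\eta\ep\}$$
in $\gamma_i$ has length $o(1/\ep)$. By \eqref{lower}, $J_\eta$ has length at least $c/\ep$.

Lemma \ref{neck} also gives
$$\int_{-R\ep}^{R\ep}\frac{H'}y\,d\xi=k(R\ep)-k(-R\ep)\to0.$$
Since $|H'|\le C\ep$ on this interval, the complement of $J_\eta$ contributes $o(1)$ to the integral. If $|\xi_0|\ge2\eta\ep$ along a subsequence, then $H'$ has a fixed sign on $J_\eta$ and $|H'|\ge c\eta\ep$ there. So $J_\eta$ contributes at least $c\eta$ in absolute value, a contradiction. Hence $\xi_0=o(\ep)$.

It follows that $H\ge(1-C\eta^2)\ep^2$ on $J_\eta$ for large $n$. By Lemma \ref{arcs}(a),
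$$\limsup\ep L\le\frac{\sqrt2\,\pi}{\sqrt{1-C\eta^2}}.$$
Letting $\eta\downarrow0$ and recalling \eqref{lower} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}
By Lemma \ref{holder}, a subsequence of the maps $F$ converges in $C^1(\overline{D_r})$. The limit satisfies $|F'|\ge c$ and $y(0)=0$, so $y\le C|z|$. Thus $e^{u_\infty}\ge c/|z|$ near $p_i$, and the limit metric is complete. This proves (a).

The assertion on the boundary measures in (b) follows from Proposition \ref{quant} and (a). The assertion on the areas then follows from \eqref{area}, since $h(p_i)=1$.

For (c), note that $k(\xi_0)=k(R\ep)+O(\ep L)=k(R\ep)+O(1)$. By \eqref{sys}, Lemma \ref{neck} and Proposition \ref{quant},
$$y_0=\frac{H(\xi_0)}{k(\xi_0)}=\frac{(1+o(1))\lambda}{2\sqrt{b\log(1/\lambda)}}.$$
Since $\vt(s_0)=0$ and $\xi_s(0)=1$, Lemma \ref{holder} shows that $F'\to1$ uniformly on $D_{C\ep}$ for every fixed $C$.

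On $\gamma_i$ we have $e^u=|F'|/y$, and this is $O(1/\lambda)$ for $|\xi|\ge R\ep$. Hence $q_n=O(\ep)$, and both $r_n$ and $y(q_n)$ equal $(1+o(1))y_0$. As $2\sqrt b=\sqrt{2|h''(p_i)|}$, this is the formula for $r_n$. Finally, $y(q_n+r_nz)=r_n(1+t+o(1))$ locally uniformly in $z$, and therefore
$$r_ne^{u_n(q_n+r_nz)}\to\frac1{1+t}.$$
This completes the proof. \qed

\end{document}
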